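\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Fact}[Thm]{Fact}

\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\sh}{sh}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZFCx}{\mathrm{ZFC}^*}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\begin{center}
{\Large Preserving Generics with One Collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We give a short proof of the theorem of Kellner and Shelah \cite{KS} on
countable support iterations of nep forcings that keep the old reals
non-null, or non-meager. One elementary lemma (section~\ref{sec:shadow})
handles both the single forcing (section~\ref{sec:nep}) and the iteration
(section~\ref{sec:it}). No general preservation theorem is quoted, and the
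argument works for every Suslin ccc ideal. Like the original proof, ours uses
the hypothesis on the forcing in a collapse extension.
Section~\ref{sec:ex}, which is not part of the proof, shows that this is
unavoidable.

The theorem grew out of \cite[XVIII.3.11]{Shf} and \cite[\S7]{Sh630}; the
latter was simplified in \cite{K06}. Related results for idealized forcings
are Zapletal's ergodic iteration theorem \cite[\S6.3]{Z} and those of
Schilhan \cite[\S4]{Schilhan}.

\tableofcontents

\section{Notation and the Theorem}\label{sec:basic}

Models $N\prec H(\chi)$ are countable and contain the forcing under
discussion, and $\chi$ is large and regular. Smaller conditions are stronger.
A Borel set is identified with its code and is reinterpreted in each model.
Names for Borel sets are nice names for codes. The set of reals extending a
finite sequence $s$ is $[s]$.

\subsection*{The Ideal}

Fix a Suslin ccc ideal $I$, that is, the ideal generated by the Borel sets
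which the generic real of a given Suslin ccc forcing is forced to avoid.
Random forcing gives the null ideal and Cohen forcing the meager ideal.
We need only two properties, which are classical in these two cases (see
\cite[\S3]{K06} for the general case).
\begin{description}
\item[(I1)] In $V$ and its forcing extensions, $I$ is a proper $\sigma$-ideal
generated by Borel sets, and $\mathrm{Borel}/I$ is ccc.
\item[(I2)] For Borel $B$, the statement $B\in I$ is absolute between $V$, its
forcing extensions, and countable transitive models of enough of ZFC.
\end{description}
All models are assumed to contain the real parameter of $I$. Sets outside $I$
are \emph{positive}, and $A\subseteq^*B$ means $A\setminus B\in I$. Let
$\Gen(M)$ be the set of reals that avoid all Borel sets of $I$ coded in $M$.
For countable $M$ this is a Borel set with complement in $I$. We will often
use that if $A\subseteq^*B$ are coded in $M$, then $A\cap\Gen(M)\subseteq B$.

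\begin{Fact}[{\cite[Proposition 2.1.2]{Z}}]\label{fact:point}
For any proper $\sigma$-ideal on a Polish space, forcing with the positive
Borel sets under inclusion adds a point that belongs to a ground model Borel
set if and only if that set is in the generic filter.
\end{Fact}

For the ideal $I$ we call this forcing $\bB$. Its generic point lies in
$\Gen(V)$.

\subsection*{Preservation}

The following notions are those of \cite{KS}.

\begin{Def}\label{def:pres}
\begin{enumerate}
\item A Borel set $B\supseteq X$ is an \emph{outer measure} of $X$ if each
positive Borel subset of $B$ meets $X$. A forcing \emph{preserves outer
measure} if it forces this to remain true, for all such $X$ and $B$. It
\emph{preserves Borel outer measure} if it does so whenever $X=B^V$.
\item Let $p\in P$, and let $\dot T$ be a $P$-name for a positive Borel set. A
positive Borel set $T$ \emph{interprets} $\dot T$ below $p$ if there is no
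positive Borel $A\subseteq T$ with $p\Vdash A\cap\dot T\in I$.
\item $P$ \emph{strongly preserves generics} if, whenever
$p,T,\dot T\in N\prec H(\chi)$, $T$ interprets $\dot T$ below $p$, and
$\eta\in T\cap\Gen(N)$, some $N$-generic $q\le p$ forces
$\eta\in\dot T\cap\Gen(N[G])$.
\end{enumerate}
\end{Def}

\noindent Notes:\\
1. By (I1) every set has an outer measure, and the set is positive exactly
when its outer measure is. So a forcing that preserves outer measure keeps all
positive sets positive.\\
2. As with properness, it suffices to check (3) for one large $\chi$ and all
$N$ containing a fixed parameter. Indeed, the demand on $N$ depends only on
$N\cap H(\chi_0)$, for a suitable $\chi_0$ definable from $P$. If it holds on
a club of countable subsets of $H(\chi_0)$, then every $N\prec H(\chi)$
contains such a club.

\medskip
Nep forcings are given by definitions (see section~\ref{sec:nep}), so they can
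be evaluated in forcing extensions. Say that a statement about $P$ holds
\emph{persistently} if it holds in $V$ and is forced by the collapse of
$H(\theta)$ to $\omega$, for some $\theta$ that is large for $P$ in the sense
of section~\ref{sec:nep}. This is of course so if the statement holds in all
forcing extensions.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item Suppose that, persistently, $P$ is nep and preserves Borel outer
measure. Then $P$ strongly preserves generics.
\item A countable support iteration of forcings that strongly preserve
generics again strongly preserves generics, and it preserves outer measure.
\item Let $I$ be the null or the meager ideal on $2^\omega$, and let
$(P_\beta,\dot Q_\beta:\beta<\alpha)$ be a countable support iteration.
Suppose each $P_\beta$ forces that, persistently, $\dot Q_\beta$ is nep and
keeps the set of ground model reals positive. Then $P_\alpha$ preserves outer
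measure. In particular it keeps every positive set positive.
\end{enumerate}
\end{Thm}

\noindent Notes:\\
1. Part (1) is Theorem 4.1 of \cite{KS}, and (3) contains its Corollaries 5.3
and 6.5. (We use the numbering of the arXiv version of May 2004.) Iterations
are treated there for the meager and the null ideal only, by two different
methods.\\
2. That version does not say in which universes the hypothesis is to hold.
Its proof uses the hypothesis persistently: Lemma 4.3 is applied inside the
collapse extension $M_1$. Absoluteness is assumed explicitly in the journal
version and in \cite{K06}. If preservation is assumed in $V$ alone, then (1)
and (3) are false in $L$, by Theorem~\ref{thm:ex}.

\section{Shadows}\label{sec:shadow}

Let $R$ be any forcing and $\sigma$ an $R$-name for an element of $\Gen(V)$.
For $r\in R$, the Borel sets $B$ with $r\Vdash\sigma\in B$ are closed under
countable intersections. By the ccc one of them is $\subseteq^*$-least. We
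call it the \emph{shadow} $\sh(r)$. As $\sigma$ is generic, the shadow is
positive, and for all Borel $B$
\begin{equation}\label{eq:sh}
r\Vdash\sigma\in B\quad\text{iff}\quad\sh(r)\subseteq^*B.
\end{equation}
When $R,\sigma,r\in N$ we choose $\sh(r)$ in $N$. For $\eta\in\Gen(N)$, the
truth of $\eta\in\sh(r)$ does not depend on the choice.

The shadow is the familiar projection onto the complete subalgebra generated
by $\sigma$, and the next lemma is a concrete form of the folklore fact that
generic filters lift along projections. If $g\subseteq R\cap N$ is a filter
generic over $N$, then $\sigma[g]$ denotes the real whose initial segments are
decided by $g$.

\begin{Lem}\label{lem:key}
Let $R,\sigma,r\in N\prec H(\chi)$ and $\eta\in\sh(r)\cap\Gen(N)$.
\begin{enumerate}
\item Every dense $D\subseteq R$ in $N$ contains an $r'\le r$ with $r'\in N$
and $\eta\in\sh(r')$.
\item There is a filter $g\subseteq R\cap N$, generic over $N$, with $r\in g$
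and $\sigma[g]=\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Consider the sets $\sh(r')$ for $r'\le r$ in $D$. By the ccc there is a
countable subfamily in $N$ whose union $B$ includes each of them modulo $I$.
All these $r'$ force $\sigma\in B$, so $r$ does too. Hence
$\sh(r)\subseteq^*B$, and $\eta\in B$.

(2) Use (1) to build $r=r_0\ge r_1\ge\cdots$ in $N$, meeting all dense sets of
$N$, with $\eta\in\sh(r_n)$. Let $g$ be the filter they generate. If $r_n$
forces $\sigma\in[s]$, then $\sh(r_n)\subseteq^*[s]$, so $\eta\in[s]$.
\end{proof}

In $P*\dot\bB$, shadows always refer to the real $\sigma$ added by $\dot\bB$.
Thus $\sh(p,\dot T)$ is the $\subseteq^*$-least Borel set $B$ of $V$ with
$p\Vdash\dot T\subseteq^*B$. So for Borel $A$
\begin{equation}\label{eq:int}
p\Vdash A\cap\dot T\in I\quad\text{iff}\quad A\cap\sh(p,\dot T)\in I.
\end{equation}
The sets interpreting $\dot T$ below $p$ are therefore just the positive Borel
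sets $T\subseteq^*\sh(p,\dot T)$, and strong preservation of generics says:
\begin{description}
\item[(SP)] If $(p,\dot T)\in N\cap(P*\dot\bB)$ and
$\eta\in\sh(p,\dot T)\cap\Gen(N)$, then some $N$-generic $q\le p$ forces
$\eta\in\dot T\cap\Gen(N[G])$.
\end{description}

\begin{Lem}\label{lem:om}
(SP) implies preservation of outer measure.
\end{Lem}

\begin{proof}
Let $B$ be an outer measure of $X$, and suppose $p$ forces that
$\dot T\subseteq B$ is a positive Borel set disjoint from $X$. Take $N$
containing $(p,\dot T)$. Since $\sh(p,\dot T)\subseteq^*B$, the set
$B\cap\sh(p,\dot T)\cap\Gen(N)$ is positive, so it contains some $\eta\in X$.
By (SP) an extension of $p$ forces $\eta\in\dot T$, a contradiction.
\end{proof}

\section{Strong Preservation for a Single nep Forcing}\label{sec:nep}

\subsection*{What We Use about nep}

Let $P$ be defined from a real parameter. Let $\ZFCx$ be a sufficiently strong
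fragment of set theory. A \emph{candidate} is a countable transitive model of
$\ZFCx$ containing the parameter. If $P$ is (transitive) \emph{nep}, then the
following hold by definition \cite{K06,KS}.
\begin{description}
\item[(N1)] $P\subseteq H(\aleph_1)$. For all large regular $\chi$, the model
$H(\chi)$ satisfies $\ZFCx$ and computes $P$ and its order correctly.
\item[(N2)] Membership in $P$ and the order of $P$ are upwards absolute between
candidates and from candidates to the universe.
\item[(N3)] If $M$ is a candidate and $p\in P^M$, then some $q\le p$ is
\emph{$M$-generic}: it forces that $G\cap P^M$ is a $P^M$-generic filter over
$M$.
\end{description}
A regular $\theta>2^{\aleph_0}$ is \emph{large for $P$} if $H(\theta)$ is as in
(N1) and contains the parameter and the power set of $P$.

Shelah's general notion \cite{Sh630} allows conditions that are hereditarily
countable over the ordinals, and uses ord-transitive candidates. The proof
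below applies to it unchanged, with the ord-collapse in place of the
transitive collapse. That map also fixes reals and conditions and commutes
with forcing extensions \cite[\S\S1--2]{K12}.

\subsection*{Proof of Theorem \ref{thm:main}(1)}

The idea of applying (N3) to a collapse extension of a countable model comes
from \cite{Sh630}, and Step~1 is the argument of \cite[Lemma 4.3]{KS}. The
proof in \cite{KS} then proceeds by contradiction, using a second collapse,
its homogeneity, and factorizations of both collapses. We instead take a name
for the real found in Step~1, and let Lemma~\ref{lem:key} evaluate it as the
given real.

Let $\theta$ witness persistence, let $H=H(\theta)^V$, and let $R=H^{<\omega}$
be the collapse, which adds a surjection $e:\omega\to H$. Fix
$(p,\dot T)\in P*\dot\bB$ and put $T=\sh(p,\dot T)$.

In an $R$-extension $W$, the set $H$ is a candidate and $P^H=P^V$. There, call
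a real $x$ \emph{good} if some $H$-generic $q\le p$ in $P^W$ forces
\[
x\in\dot T[G_0]\cap\Gen(H[G_0]),\qquad\text{where }G_0=G\cap P^H.
\]
Good reals belong to $\Gen(V)$, since $H$ contains all reals of $V$.

\medskip\noindent
\textbf{Step 1.} \emph{In $W$, every positive Borel $A\subseteq T$ coded in
$V$ contains a good real.}

By \eqref{eq:int}, in $V$ some $p'\le p$ forces that $A\cap\dot T$ is positive.
In $W$ take an $H$-generic $q_0\le p'$, and let $G\ni q_0$ be $P^W$-generic
over $W$. Then $G_0$ is generic over $H$ and contains $p'$, so
$A\cap\dot T[G_0]$ is positive in $H[G_0]$, and by (I2) also in $W[G]$. As
$H[G_0]$ is countable,
\[
A\cap\dot T[G_0]\cap\Gen(H[G_0])
\]
is a positive Borel set of $W[G]$. It contains a real $x\in W$, because $P^W$
preserves the outer measure of the set of all reals of $W$. Some $q\le q_0$ in
$G$ forces that $x$ belongs to it, so $x$ is good.

\medskip\noindent
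\textbf{Step 2.} \emph{There is an $R$-name $\sigma$ for a good real such that
the shadow $S$ of the empty condition satisfies $T\subseteq^*S$.}

By Step 1 we can let $\sigma$ name a good real that lies in $e(0)$ whenever
$e(0)$ is a positive Borel subset of $T$. If $A=T\setminus S$ were positive,
the condition $\langle A\rangle$ would force $\sigma\notin S$, which is
impossible.

\medskip\noindent
\textbf{Step 3.} \emph{(SP) holds.}

Take $\chi$ far above $|R|$, so that $R$ forces $\chi$ to be large for $P^W$.
Then $H(\chi)^W$ satisfies $\ZFCx$ and is correct about goodness. Let
$N\prec H(\chi)$ contain $H$ and a function that assigns to each $(p,\dot T)$
a name $\sigma$ as in Step 2. Suppose $(p,\dot T)\in N$ and
$\eta\in T\cap\Gen(N)$.

Then $\eta\in S$, so Lemma~\ref{lem:key}(2) gives a filter $g\in V$, generic
over $N$, with $\sigma[g]=\eta$. Let $M$ be the transitive collapse of $N$, let
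$\bar H$ be the image of $H$, and identify $g$ with its image. By elementarity
and the forcing theorem, $M[g]$ is a candidate in which $\eta$ is good (with
respect to $\bar H$). Let $q\le p$ witness this in $M[g]$. By (N2) and (N3) in
$V$, there is an $M[g]$-generic $q'\le q\le p$.

Let $G\ni q'$ be generic over $V$. Then $G_1=G\cap P^{M[g]}$ is generic over
$M[g]$ and contains $q$. By the choice of $q$, the filter
$G_0=G_1\cap P^{\bar H}\subseteq G\cap N$ is generic over $\bar H$, and $\eta$
lies in $\Gen(\bar H[G_0])$ and in the $G_0$-value of the collapse of $\dot T$.
All dense subsets of $P$ and all nice names for reals belong to $H$. Hence $G$
is $N$-generic, $N[G]$ has the same reals as $\bar H[G_0]$, and that value is
$\dot T[G]$. So $q'$ is $N$-generic and forces
$\eta\in\dot T\cap\Gen(N[G])$. \qed

\section{Preservation in Iterations}\label{sec:it}

For the null ideal, \cite{KS} translates strong preservation into a statement
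about sequences of clopen sets and then quotes the general preservation
theorem of \cite[XVIII, \S3]{Shf} and \cite{tools}. (See \cite{GK} for a full
proof of that theorem, and \cite[\S6]{Schl} for another treatment of outer
measure.) We need neither step. We run Shelah's induction for the preservation
of properness, as presented in \cite{tools}, with conditions from
$P_\alpha*\dot\bB$ in place of $P_\alpha$, and keep $\eta$ in their shadows.

\subsection*{Proof of Theorem \ref{thm:main}(2)}

Let $(P_\beta,\dot Q_\beta:\beta<\alpha)$ be a countable support iteration
whose iterands are forced to satisfy (SP). Let $R=P_\alpha*\dot\bB$, with its
real $\sigma$. For $\beta\le\alpha$, define in $V[G_\beta]$
\[
R/G_\beta=\{(p,\dot T)\in R:\ p\rest\beta\in G_\beta\}.
\]
As usual, dense subsets of $R$ from $V$ have dense traces on $R/G_\beta$, and
forcing with $R/G_\beta$ completes $G_\beta$ to an $R$-generic filter over $V$.
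So this forcing makes $\sigma$ generic over $V[G_\alpha]$, hence over
$V[G_\beta]$, and each $r\in R/G_\beta$ has a shadow $\sh_\beta(r)$ in
$V[G_\beta]$. For other $r\in R$ put $\sh_\beta(r)=\emptyset$. Then
\begin{equation}\label{eq:it}
r\Vdash_R\ \sigma\in\sh_\beta(r)\cap\Gen(V[G_\beta]).
\end{equation}

Fix $N\prec H(\chi)$ containing the iteration and a sequence of names for the
functions $\sh_\beta$, and fix $\eta\in\Gen(N)$. For $\beta\in N$, say that
$q\in P_\beta$ \emph{keeps} the $P_\beta$-name $\dot r$ if $q$ is $N$-generic
and forces
\[
\dot r\in R\cap N\quad\text{and}\quad
\eta\in\sh_\beta(\dot r)\cap\Gen(N[G_\beta]).
\]
In particular $q$ then forces $\dot r\in R/G_\beta$.

\begin{Lem}\label{lem:ind}
Let $\beta\le\gamma\le\alpha$ be in $N$. If $q\in P_\beta$ keeps $\dot r$, then
so does some $q'\in P_\gamma$ with $q'\rest\beta=q$.
\end{Lem}

This suffices. If $r=(p,\dot T)\in N$ and $\eta\in\sh(r)$, then the trivial
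condition of $P_0$ keeps $r$, so some $q'\in P_\alpha$ keeps $r$. Since
$\sh_\alpha(r)\subseteq^*\dot T[G_\alpha]$, this $q'$ forces $p\in G_\alpha$
and $\eta\in\dot T\cap\Gen(N[G_\alpha])$. A common extension of $q'$ and $p$
witnesses (SP), and Lemma~\ref{lem:om} gives preservation of outer measure.

\begin{proof}[Proof of Lemma \ref{lem:ind}]
We use induction on $\gamma$, and may assume $\beta<\gamma$.

\emph{Successor case.} By the induction hypothesis we may assume
$\gamma=\beta+1$. Work in $V[G_\beta]$ with $q\in G_\beta$. Let $r=(p,\dot T)$
be the value of $\dot r$, and let $u\in Q_\beta$ be the value of $p(\beta)$.
Then $u$ forces $r\in R/G_\gamma$, so there is a condition
$(u,\dot S)\in Q_\beta*\dot\bB$ in $N[G_\beta]$ with
$u\Vdash\dot S=\sh_\gamma(r)$. Let $B$ be its shadow. Since
$u\Vdash\dot S\subseteq^*B$, formula \eqref{eq:it} for $\gamma$ shows that $r$
forces $\sigma\in B$ in $R/G_\beta$. Hence $\sh_\beta(r)\subseteq^*B$, and
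$\eta\in B$. By (SP) for $Q_\beta$, some $N[G_\beta]$-generic $u'\le u$ forces
$\eta\in\sh_\gamma(r)\cap\Gen(N[G_\gamma])$. Let $q'$ be $q$ followed by a name
for $u'$.

\emph{Limit case.} Choose $\beta=\beta_0<\beta_1<\cdots$ in $N\cap\gamma$,
cofinal in this set, and list the dense subsets of $R$ in $N$ as
$D_0,D_1,\dots$. Put $q_0=q$ and $\dot r_0=\dot r$. Suppose that
$q_n\in P_{\beta_n}$ keeps $\dot r_n$. Apply Lemma~\ref{lem:key}(1) in
$V[G_{\beta_n}]$ to $R/G_{\beta_n}$ and $N[G_{\beta_n}]$. This gives a
$P_{\beta_n}$-name $\dot r_{n+1}$, kept by $q_n$, such that $q_n$ forces
$\dot r_{n+1}\le\dot r_n$ and $\dot r_{n+1}\in D_n$. By the induction
hypothesis, some $q_{n+1}\in P_{\beta_{n+1}}$ with $q_{n+1}\rest\beta_n=q_n$
keeps $\dot r_{n+1}$.

Let $q'=\bigcup_nq_n$. To see that $q'$ keeps $\dot r$, let $G_\gamma\ni q'$ be
generic, and let $r_n=(p_n,\dot T_n)$ be the value of $\dot r_n$. The $r_n$
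generate a filter $g\subseteq R\cap N$ that is generic over $N$.

For $m\ge n$ we have $p_m\le p_n$ and $p_m\rest\beta_m\in G_{\beta_m}$, so
$p_n\rest\beta_m\in G_{\beta_m}$. The support of $p_n$ is a subset of $N$, so
it follows that $p_n\rest\gamma\in G_\gamma$. (A condition that forces all the
$p_n\rest\beta_m$ into the generic filter is compatible with
$p_n\rest\gamma$: choose a common extension coordinate by coordinate.) Thus
$G_\gamma$ is $N$-generic, and $G_\gamma\cap N$ is the filter induced by $g$.

Next, $\sigma[g]=\eta$. For if $r_n$ forces $\sigma\in[s]$, then
$\sh_{\beta_n}(r_n)\subseteq^*[s]$, and so $\eta\in[s]$ because $q_n$ keeps
$\dot r_n$.

Now let $\dot B\in N$ be any $P_\gamma$-name for a Borel set such that
$r_0\Vdash_R\sigma\in\dot B$. The forcing theorem, applied to $g$ and the
transitive collapse of $N$, gives $\eta\in\dot B[G_\gamma]$. By \eqref{eq:it}
we can take for $\dot B$ the name of $\sh_\gamma(r_0)$, or any name in $N$ for
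a Borel set with complement in $I$. Therefore
$\eta\in\sh_\gamma(r_0)\cap\Gen(N[G_\gamma])$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}(3)}

Let $I$ be the null or the meager ideal. Suppose the ground model reals are
positive in some extension, and let $E$ be a positive Borel set there. By the
zero-one law, the finite modifications of members of $E$ form a set with
complement in $I$. This set contains a ground model real, and hence so does
$E$. So a forcing that keeps the ground model reals positive preserves Borel
outer measure. By part (1) each $\dot Q_\beta$ is forced to strongly preserve
generics, and part (2) applies. \qed

\section{Why the Collapse Is Needed}\label{sec:ex}

The proof of Theorem~\ref{thm:main} is complete. It remains to justify our
reading of its hypothesis. In this section $I$ is the null ideal.

\begin{Thm}\label{thm:ex}
There is a definition $P$ which is nep, provably in ZFC, and such that if
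$V=L$, then $P$ preserves Borel outer measure but makes some non-null set null.
\end{Thm}

By Lemma~\ref{lem:om}, this $P$ does not strongly preserve generics in $L$.

\subsection*{The Forcing}

Let $Y=\prod_n2^n$. A point $f\in Y$ \emph{catches} $x\in2^\omega$ if
$f(n)=x\rest n$ for infinitely many $n$. The reals caught by one $f$ form a
null set. For Borel $C\subseteq2^\omega$, call a Borel set $A\subseteq Y$
\emph{$C$-large} if for each countable $Z\subseteq C$ some $f\in A$ catches all
members of $Z$. The Borel sets that are not $C$-large form a proper
$\sigma$-ideal, since countably many witnesses $Z$ can be united. For a
nonempty family $\cC$ of Borel sets, let $P_\cC$ consist of the Borel sets that
are $C$-large for some $C\in\cC$, ordered by inclusion. An intersection of
$\sigma$-ideals is a $\sigma$-ideal, so Fact~\ref{fact:point} applies to
$P_\cC$.

Let $\Delta$ be the set of $\delta<\omega_1^L$ such that $L_\delta$ satisfies
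ZFC without the power set axiom, together with ``every set is countable''. For
$\delta\in\Delta$ let $x_\delta$ be the $<_L$-least real random over
$L_\delta$. Put
\[
X=\{x_\delta:\delta\in\Delta\},\qquad
X_\delta=\{x_\gamma:\gamma\in\Delta\cap\delta\}.
\]
The set $X_\delta$ is included in $L_\delta$ and is computed correctly there.
Call a Borel set of measure one \emph{basic} if, for some $\delta\in\Delta$, it
has a code in $L_\delta$ and includes $X_\delta$. It then includes $X$, since
the other members of $X$ are random over $L_\delta$. Call countable
intersections of basic sets \emph{certified} (this includes $2^\omega$). Being
certified is upwards absolute for candidates.

Let $P=P_\cC$, where $\cC$ is the family of certified sets. The definition
refers only to $H(\aleph_1)$, so (N1) holds.

\subsection*{The Forcing Is nep}

Let $M$ be a candidate, let $\cC\in M$ be any nonempty family of Borel sets,
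and let $A\in P_\cC^M$. In $V$, let $C^*=\bigcap\cC$, and let $A^*$ be the set
of $f\in A$ for which $\{B\in P_\cC^M:f\in B\}$ is a generic filter over $M$.
Both sets are Borel, as $M$ is countable.

\begin{Lem}\label{lem:catch}
There is a Borel map that assigns to each $\bar z\in(C^*)^\omega$ a point of
$A^*$ catching every $z_i$.
\end{Lem}

\begin{proof}
Work in $M$. Let $B$ be $C$-large, where $C\in\cC$, and let $n\in\omega$. For
each $x\in C$, the points of $B$ that catch $x$ form a $C$-large set. So
\[
\{f\in B:f(m)=x\rest m\}\in P_\cC^M\quad\text{for some }m\ge n.
\]
The reals $x$ with the displayed property form an open set coded in $M$. By
absoluteness this set includes $C$ in $V$ as well, so it includes $C^*$.

Given $\bar z$, we can therefore build a descending sequence in $P_\cC^M$ below
$A$ that meets all dense sets of $M$ and, for all $i$ and $n$, secures
$f(m)=z_i\rest m$ for some $m\ge n$. Take the point given by
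Fact~\ref{fact:point}. If we always choose the first suitable condition in a
fixed enumeration of $M$, this point is a Borel function of $\bar z$.
\end{proof}

With $\cC=\{C\}$, the lemma shows that $C$-largeness passes from candidates to
$V$. It passes from $V$ to candidates by $\Sigma^1_1$ absoluteness. Inclusion
of Borel sets is absolute too, so (N2) holds.

Now let $\cC$ be the family of certified sets of $M$. Then $C^*$ is certified
and $A^*$ is $C^*$-large. So $A^*$ is a condition below $A$, and it is
$M$-generic by Fact~\ref{fact:point}. This is (N3).

\subsection*{The Forcing in $L$}

Assume $V=L$. Then $\Delta$ is unbounded in $\omega_1$, so every null Borel set
omits some $x_\delta$, and $X$ is not null. Each $x\in X$ belongs to all
certified sets, so the set of points that fail to catch $x$ is not a condition.
Hence the generic point catches all members of $X$, and $X$ becomes null.

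By the zero-one law it remains to show that the old reals stay non-null. Let
$A\in P$, and let $\dot E$ name a null $G_\delta$ set. We find a real $y$ and a
condition $K\le A$ forcing $y\notin\dot E$.

Let $M$ be the transitive collapse of some $N\prec H(\chi)$ containing $A$ and
$\dot E$. Form $C^*\supseteq X$ and $A^*$ from the certified sets of $M$. For
$f\in A^*$, let $E_f$ be the null set that the collapse of $\dot E$ names in
$M[f]$. The relation $y\in E_f$ is Borel. Choose $\delta\in\Delta$ such that
$M\in L_\delta$ and $\Delta\cap\delta$ has a maximum. Then $X_\delta$ and $M$
are countable elements of $L_\delta$, so $L_\delta$ has codes for these Borel
sets and for the map of Lemma~\ref{lem:catch}.

Argue in $L_\delta$. Interleaving $\bar z$ with an enumeration of $X_\delta$,
we get a Borel map $F:(C^*)^\omega\to A^*$ such that $F(\bar z)$ catches every
$z_i$ and every member of $X_\delta$. The domain of $F$ has product measure
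one. By Fubini's theorem there is a real $y$ with $y\notin E_{F(\bar z)}$ for
almost all $\bar z$. Let $\nu$ be the image of the product measure under $F$,
and choose a compact set
\[
K\subseteq\{f\in A^*:y\notin E_f\}\quad\text{with}\quad\nu(K)>0.
\]
Discard the relatively open $\nu$-null subsets of $K$, so that every nonempty
relatively clopen $O\subseteq K$ has $\nu(O)>0$. For such $O$ and for
$n\in\omega$ let
\[
U_{O,n}=\bigcup\{[f(m)]:f\in O,\ m\ge n\}.
\]
If $F(\bar z)\in O$, then $U_{O,n}$ contains every $z_i$ and includes
$X_\delta$. In particular $(U_{O,n})^\omega$ has positive product measure, so
$U_{O,n}$ has measure one.

Back in $V$, the countably many sets $U_{O,n}$ are thus basic, and their
intersection $C$ is certified. For $x\in C$, the points of $K$ that catch $x$
form a dense $G_\delta$ subset of $K$. By the Baire category theorem $K$ is
$C$-large. So $K$ is a condition below $A^*$. It forces $\dot E=E_f$ for the
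generic point $f\in K$, and hence $y\notin\dot E$. This proves
Theorem~\ref{thm:ex}. \qed

\section*{Summary of Implications}
\addcontentsline{toc}{section}{Summary of Implications}

For every Suslin ccc ideal:
\[
\begin{array}{c}
\text{persistently nep and Borel outer measure preserving}\\[2pt]
\Downarrow\rlap{\ \footnotesize section \ref{sec:nep}}\\[2pt]
\text{strongly preserving generics (iterable, section \ref{sec:it})}\\[2pt]
\Downarrow\rlap{\ \footnotesize Lemma \ref{lem:om}}\\[2pt]
\text{preserving outer measure}\\[2pt]
\Downarrow\\[2pt]
\text{preserving Borel outer measure}
\end{array}
\]
For the null ideal in $L$, the last arrow cannot be reversed even for nep
forcings.

\end{document}
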